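\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}

\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\cP{{\mathcal P}}
\def\cF{{\mathcal F}}
\def\cV{{\mathcal V}}
\def\lcm{\operatorname{lcm}}
\def\Prob{\operatorname{Prob}}

\begin{document}

\title{Recognizing the Residue Classes\\ That Contain Totients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that it is NP-complete to decide, given $a$ and $m$, whether the
congruence $\phi(n)\equiv a\pmod m$ is solvable, where $\phi$ is Euler's
function. The proof is unconditional. It turns any instance of 3-SAT,
deterministically, into a residue class with nearly the same number of digits
whose totients record exactly the satisfying assignments. We also show that
the least solution, when there is one, is at most $m^{O(\lambda(m))}$, where
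$\lambda$ is Carmichael's function, and that it exceeds $m^{\lambda(m)}$ for a
positive proportion of the classes to infinitely many moduli.
\end{abstract}

\section{Introduction}

A \emph{totient} is a value of Euler's function $\phi$. Dirichlet's theorem
tells us which residue classes contain infinitely many primes, and Linnik's
theorem tells us how soon the first one appears. This paper concerns the same
two questions for totients.

Dence and Pomerance \cite{DP} proved that a class with a member divisible by
$4$ always contains infinitely many totients. As $1$ is the only odd totient,
there remain the classes lying inside $2\pmod 4$. Ford, Konyagin and Pomerance
\cite{FKP} showed that such a class $a\pmod m$ contains infinitely many
totients exactly when
\begin{equation}\label{eq:FKP}
x^{\ell}-x^{\ell-1}\equiv a\pmod m
\end{equation}
is solvable with $\gcd(x,m)=1$ and $\ell\ge1$. They deduced that totient-free
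classes, such as $302\pmod{1092}$, cover almost all integers
$\equiv2\pmod4$. Their criterion calls for a search through the exponents
$\ell\le\lambda(m)$, where Carmichael's function $\lambda(m)$ is the exponent
of $(\Z/m\Z)^\times$. One would like to replace it by a condition that can be
read off from $a$ and $m$, as in the theorems of Dirichlet and of Dence and
Pomerance. Our main result is that no efficiently testable condition exists,
unless $\mathrm{P}=\mathrm{NP}$.

\begin{thm}\label{thm:1}
The problem of deciding, for integers $a$ and $m\ge2$ given in binary, whether
the class $a\pmod m$ contains a totient is NP-complete under deterministic
many-one reductions. There is an absolute constant $C$ for which the following
also hold.
\begin{itemize}
\item[(i)] The problem remains NP-complete when $m/4$ is odd and square-free
and has no prime factor exceeding $(\log m)^C$.
\item[(ii)] If the Exponential Time Hypothesis is true, then the problem
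cannot be solved in time $O(m^{1/(\log\log m)^C})$.
\end{itemize}
\end{thm}

By (i), the difficulty does not come from factoring or from discrete
logarithms. Part (ii) should be compared with exhaustive search, which takes
time $m^{O(1)}$. The nearest earlier result known to us is due to Contini,
Croot and Shparlinski \cite{CCS}. Assuming a strong form of the prime
$k$-tuples conjecture, they showed that it is NP-complete to decide whether a
given finite list of integers includes a totient.

Behind Theorem \ref{thm:1} is the fact that the exponents $\ell$ in
\eqref{eq:FKP} can be made to obey arbitrary logical constraints. By a
\emph{formula} we mean a conjunction of clauses, each a disjunction of one,
two or three Boolean variables or their negations.

\begin{thm}\label{thm:2}
There are an absolute constant $B$ and a deterministic algorithm with the
following property. Given $K\ge3$ and a formula with $v\le K$ variables and at
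most $K$ clauses, the algorithm finds, in time $K^{O(1)}$, a class
$a\pmod m$, distinct primes $r_1,\ldots,r_v$, and a class $w\pmod W$ with
$\gcd(W,r_1\cdots r_v)=1$, such that:
\begin{itemize}
\item[(i)] $m/4$ is odd and square-free, its prime factors are at most $K^B$,
and $\log m\le K(\log K)^B$;
\item[(ii)] every solution of $\phi(n)\equiv a\pmod m$ has the form
$n=q^\ell$ or $2q^\ell$ with $q\nmid m$ prime;
\item[(iii)] an exponent $\ell\ge1$ occurs in (ii) if and only if
$\ell\equiv w\pmod W$ and $(\ell\bmod r_1,\ldots,\ell\bmod r_v)$ is an element
of $\{0,1\}^v$ satisfying the formula. In that case it occurs with infinitely
many $q$.
\end{itemize}
\end{thm}

We turn to the second question. Write $N(a,m)$ for the least $n$ with
$\phi(n)\equiv a\pmod m$. For $\gcd(2a,m)=1$, the work of Friedlander and
Shparlinski \cite{FS}, Garaev \cite{G}, Cilleruelo and Garaev \cite{CG} and
Jha \cite{J} has led to the bound $N(a,m)\le m^{2+o(1)}$. It was asked in
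\cite{FS} whether some fixed exponent serves for every class that contains a
totient. Friedlander and Luca \cite{FL} proved that none does. They found
classes for which $\log N(a,m)/\log m$ is
$\gg(\log\log m/\log\log\log m)^{1/2}$, and $\gg(\log m/\log\log m)^{1/2}$
under the Generalized Riemann Hypothesis. The tools needed for Theorem
\ref{thm:2} give an exponent that is always valid and is sharp up to a
constant factor.

\begin{thm}\label{thm:3}
If $m\ge2$ and the class $a\pmod m$ contains a totient, then
$N(a,m)\le m^{O(\lambda(m))}$. On the other hand, there is a sequence of
multiples $m$ of $12$, tending to infinity, such that all but $o(m)$ of the
classes $a\pmod m$ with $a\equiv2\pmod{12}$ contain infinitely many totients
and satisfy
$$
N(a,m)>m^{\lambda(m)}.
$$
\end{thm}

Recall that $\lambda(m)$ eventually exceeds every fixed power of $\log m$
\cite{EPS}. We do not determine the maximal order of $N(a,m)$ as a function of
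$m$ alone, and we add nothing to what is known when $\gcd(2a,m)=1$.

\medskip

Storing truth values in the residues of one integer modulo several primes is
a standard device, used by Stockmeyer and Meyer \cite{SM}. The difficulty here
is that a prime $p\mid m$ confines $\ell$ to a set of classes modulo $p-1$
which we cannot prescribe. We can control this set only at a few exponents
$\ell$, for which $\ell-1$ is divisible by most of $p-1$. That divisibility
has to be forced by further primes, and these need the same treatment in their
turn. We arrange the primes in a descending tree which ends in one fixed
configuration. The fixed configuration is obtained by refining the counting
argument with smooth shifted primes in \cite{FKP}. The idea of choosing a prime
modulo which some of the trinomials \eqref{eq:FKP} have roots and others do not
comes from \cite{FL}.

The letters $p,q,r$ denote primes, and $\pi(x;d,1)$ is the number of primes
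$p\le x$ with $p\equiv1\pmod d$. Implied constants are absolute unless a
subscript is shown.

\section{Proofs of Theorems \ref{thm:1} and \ref{thm:2}}

It is convenient to work with $k=\ell-1$. For an odd prime $p$ and
$b\in\F_p^\times$, put
$$
E_p(b)=\{k\in\Z:\ x^k(x-1)=b\ \text{for some }x\in\F_p^\times\}.
$$
This is a union of classes modulo $p-1$, and
\begin{equation}\label{eq:basic}
E_3(1)=2\Z,\qquad 0\in E_p(b)\iff b\ne-1.
\end{equation}

\begin{lem}\label{lem:dict}
Let $\cP$ be a finite set of odd primes containing $3$, and let
$b_p\in\F_p^\times$ for $p\in\cP$. Put $m=4\prod_{p\in\cP}p$, and let
$a\equiv2\pmod4$ and $a\equiv b_p\pmod p$ for $p\in\cP$. Assume that
$a\not\equiv p-1\pmod m$ for every $p\in\cP$. Then each solution of
$\phi(n)\equiv a\pmod m$ is $q^\ell$ or $2q^\ell$ with $q\nmid m$. An exponent
$\ell\ge1$ occurs if and only if $\ell-1\in\bigcap_{p\in\cP}E_p(b_p)$, and it
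then occurs with infinitely many $q$.
\end{lem}

\begin{proof}
Since $\phi(n)\equiv2\pmod4$, either $n=4$ or $n\in\{q^\ell,2q^\ell\}$ with
$q$ odd. The first case is excluded because $\phi(4)=3-1$. If $q\mid m$, then
$\ell=1$ is excluded by assumption, and $\ell\ge2$ would give $b_q=0$. So
$q\nmid m$, and $\ell-1$ lies in every $E_p(b_p)$. Conversely, if
$x_p^{\ell-1}(x_p-1)=b_p$ with $x_p\in\F_p^\times$ for each $p$, then any prime
$q\equiv3\pmod4$ with $q\equiv x_p\pmod p$ for all $p\in\cP$ gives a solution.
\end{proof}

Ford, Konyagin and Pomerance \cite[Lemma 4 and Remark 2]{FKP} showed that
$x^k(x-1)$ omits at least $\sqrt{p/2}$ values when $k\not\equiv0,-1\pmod{p-1}$,
and predicted that it omits a positive proportion. We need this stronger
statement. Its geometric content is the stability theorem of Sz\H{o}nyi and
Weiner \cite{SW} for Blokhuis's bound on blocking sets \cite{Bl}. We give a
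direct proof by their method of lacunary polynomials.

\begin{lem}\label{lem:omit}
If $p$ is sufficiently large and $k\not\equiv0,-1\pmod{p-1}$, then
$k\notin E_p(b)$ for at least $p/20$ values $b\in\F_p\setminus\{0,\pm1\}$.
\end{lem}

\begin{proof}
Let $f(x)=x^k(x-1)$ on $\F_p^\times$, and let $\omega$ be the number of nonzero
values that $f$ omits. In the plane $\F_p^2$ consider the $p-1$ lines
$$
L_x:\quad x^{k+1}U-x^kV=1\qquad(x\in\F_p^\times),
$$
no two of which are parallel. A point $(u,v)$ with $uv\ne0$ is on $L_x$ if and
only if $f(xu/v)=u^kv^{-k-1}$. The map $(u,v)\mapsto u^kv^{-k-1}$ is a
homomorphism onto $\F_p^\times$. Hence at most $\omega(p-1)+2p$ points lie on
none of the lines.

No point lies on more than $(p-1)/2$ of the lines. For points on the axes this
holds because $\gcd(k,p-1)$ and $\gcd(k+1,p-1)$ are proper divisors of $p-1$.
For the other points, note that $f(x)=f(tx)$ means $x(1-t^{k+1})=1-t^k$, which
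has at most one solution $x$ for each $t\ne1$. So a value taken $\nu$ times by
$f$ has $\nu(\nu-1)\le p-2$.

Let $d=\lfloor p/3\rfloor-1$, and suppose that fewer than $\binom{d+2}{2}$
points lie on none of the lines. Then some nonzero $Q\in\F_p[U,V]$ of degree at
most $d$ vanishes at all of them. With $H=\prod_x(x^{k+1}U-x^kV-1)$, the
polynomial $HQ$ vanishes on $\F_p^2$. Division with remainder gives
$$
HQ=(U^p-U)S+(V^p-V)T,\qquad \deg S,\ \deg T<d,
$$
where $S$ and $T$ are not both zero. Since $2d<p-1$, some linear factor of $H$
does not divide $Q$ and is not a common divisor of $S$ and $T$. An affine change
of coordinates over $\F_p$ acts on the pair $(U^p-U,V^p-V)$ by an invertible
linear map, so we may assume that this factor is $V$. Putting $V=0$ shows that
$V\mid S$, and therefore $V\nmid T$. Dividing by $V$ and then putting $V=0$, we
obtain
$$
g(U):=h(U)Q(U,0)=(U^p-U)\alpha(U)-\beta(U).
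$$
Here $g$ and $\beta$ are nonzero, $\alpha$ and $\beta$ have degree less than
$d$, and $h$ is a product of $p-2$ linear factors over $\F_p$, with no root of
multiplicity above $(p-1)/2$. Comparing degrees, we see that $\alpha\ne0$.

Every root of $h$ is a root of $\beta$, so $h$ has at most $d$ distinct roots.
Put $\gamma=U\alpha+\beta$, so that $g=U^p\alpha-\gamma$. The polynomial
$$
\Delta=\alpha g'-\alpha'g=\alpha'\gamma-\alpha\gamma'
$$
has degree at most $2d$, and it vanishes to order at least $e-1$ at a root of
$h$ of multiplicity $e$. If $\Delta\ne0$, then $p-2\le3d$, which is false. So
$(\gamma/\alpha)'=0$. As $\alpha$ and $\gamma$ have degree less than $p$, it
follows that $\gamma=c\alpha$ with $c\in\F_p$. Then $g=(U-c)^p\alpha$, and $c$
is a root of $h$ of multiplicity at least $p-d>(p-1)/2$, a contradiction.

Thus $\omega(p-1)+2p\ge\binom{d+2}2$, and so $\omega\ge p/18-O(1)$.
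\end{proof}

For exponents divisible by most of $p-1$ we can do more, and prescribe the
outcome at several exponents at once.

\begin{lem}\label{lem:pattern}
There is an integer $A\ge3$ with the following property. Let $R>1$ have no
prime factor below $A$, and let $p=Rs+1$ be a prime with $p>R^A$. Let $t\le8$,
and let $k_1,\ldots,k_t$ be multiples of $s$ that are distinct and nonzero
modulo $p-1$. Then, for each $I\subseteq\{1,\ldots,t\}$, at least $e^{-9}p$
values $b\in\F_p\setminus\{0,-1\}$ satisfy
$$
\{i:\ k_i\in E_p(b)\}=I.
$$
\end{lem}

\begin{proof}
Otherwise there is a sequence of counterexamples with $A\to\infty$ and with
$t$ and $I$ fixed. We may write $k_i=sj_i$ with $0<j_i<R$. Let $\mu$ be the
subgroup of $\F_p^\times$ of order $R$. For $b$ uniformly distributed in
$\F_p$, put
$$
X_\zeta=(1+b/\zeta)^s\quad(\zeta\in\mu),\qquad
Z_i=\#\{\zeta\in\mu:\ X_\zeta^{j_i}=\zeta\}.
$$
The substitution $\zeta=x^{k_i}$, $x=1+b/\zeta$ shows, for $b\ne0$, that
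$k_i\in E_p(b)$ if and only if $Z_i>0$.

Let $\zeta_1,\ldots,\zeta_h\in\mu$ be distinct and let
$\xi_1,\ldots,\xi_h\in\mu$. Expanding in the characters of order dividing $R$
and using Weil's bound for character sums, we get
$$
\Prob(X_{\zeta_1}=\xi_1,\ldots,X_{\zeta_h}=\xi_h)=R^{-h}+O_h(p^{-1/2}).
$$
A monomial of degree $h$ in the $Z_i$ is a sum of at most $R^{2h}$ indicators
of such events, each involving at most $h$ elements $\zeta$. Its mean therefore
changes by only $O_h(R^{2h-A/2})=o(1)$ if we replace the $X_\zeta$ by
independent copies of a uniform random element $X$ of $\mu$.

If $R\nmid j$, then $X^j$ is uniform on a subgroup of order at least $A$. So
the numbers $\rho_{\zeta,i}=\Prob(X^{j_i}=\zeta)$ are at most $1/A$, and their
sum over $\zeta$ is $1$. Also, for $i\ne i'$,
$$
\sum_{\zeta\in\mu}\Prob(X^{j_i}=X^{j_{i'}}=\zeta)
=\Prob(X^{j_i-j_{i'}}=1)\le1/A.
$$
Hence, in the independent model and for $(y_1,\ldots,y_t)$ in any fixed compact
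subset of $\mathbb C^t$, the mean of $y_1^{Z_1}\cdots y_t^{Z_t}$ is
$$
\prod_{\zeta\in\mu}\Bigl(1+\sum_{i}\rho_{\zeta,i}(y_i-1)+\varepsilon_\zeta\Bigr),
\qquad\text{where}\quad\sum_\zeta|\varepsilon_\zeta|\to0\ \text{uniformly}.
$$
This tends uniformly to $\exp\sum_i(y_i-1)$. So all mixed moments of the
$Z_i$, in the model and therefore also for random $b$, tend to those of $t$
independent Poisson variables of mean $1$. By the method of moments, the
probability that $\{i:Z_i>0\}=I$ tends to $(1-1/e)^{|I|}e^{|I|-t}\ge e^{-8}$.
Since $p\to\infty$, this is a contradiction.
\end{proof}

The next lemma is an argument of Erd\H{o}s \cite{E}, applied in a progression.

\begin{lem}\label{lem:sieve}
There is a rational number $\delta\in(0,1/6]$ such that, for all large $x$ and
all $R\le x^{1/2}$, at most $x/(10\phi(R)\log x)$ primes $p=Rs+1\le x$ have $s$
divisible by a prime exceeding $x^{1-\delta}/R$.
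\end{lem}

\begin{proof}
Such a prime is $Rtq+1$ with $t\le x^\delta$ and $q$ prime. We have
$x/(Rt)\ge x^{1/3}$, so by the upper bound sieve \cite{HR} there are
$O(x/(\phi(Rt)\log^2x))$ choices of $q$ for each $t$. Since
$\phi(Rt)\ge\phi(R)\phi(t)$, the total is
$O((1+\delta\log x)x/(\phi(R)\log^2x))$. Now take $\delta$ small.
\end{proof}

We fix this $\delta$, and construct the configuration at which our descent will
stop.

\begin{lem}\label{lem:base}
Fix an integer $M\ge1$ and let $x\to\infty$. There is a nonempty set $\cP$ of
primes $p\equiv1\pmod M$ in $(x/\log x,x]$ such that a proportion $1-o(1)$ of
the choices of $b_p\in\F_p\setminus\{0,\pm1\}$, $p\in\cP$, satisfy
$$
2\Z\cap\bigcap_{p\in\cP}E_p(b_p)=\Lambda_0\Z,\qquad\text{where}\quad
\Lambda_0=\lcm\{p-1:p\in\cP\}.
$$
\end{lem}

\begin{proof}
Begin with all primes $p\equiv1\pmod M$ in the interval for which $p-1$ has no
prime factor above $x^{1-\delta}$. By the prime number theorem for progressions
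and Lemma \ref{lem:sieve}, there are $\gg_Mx/\log x$ of them. Only
$O(x^{1-\delta})$ prime powers divide any of the numbers $p-1$. As long as some
prime power divides $p-1$ for at least one, but fewer than $\log^3x$, of the
remaining primes $p$, delete these primes. Each prime power causes at most one
round of deletions, so only $O(x^{1-\delta}\log^3x)$ primes are lost. Let $\cP$
be the set that remains.

Choose the $b_p$ independently and uniformly. Multiples of $\Lambda_0$ always
lie in the intersection, by \eqref{eq:basic}. Let $k$ be even with
$0<k<\Lambda_0$, and let $t\ge1$ be the number of prime powers
$r^e\,\|\,\Lambda_0$ that do not divide $k$. Each of them divides $p-1$ for at
least $\log^3x$ primes $p\in\cP$, and each $p-1$ has at most $2\log x$ prime
factors. So $k\not\equiv0\pmod{p-1}$ for at least $(t/2)\log^2x$ primes
$p\in\cP$. Also $k\not\equiv-1\pmod{p-1}$, since $k$ is even. There are at most
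$x^{2t}$ such $k$ for each $t$. By Lemma \ref{lem:omit}, the probability that
one of them lies in every $E_p(b_p)$ is at most
$$
\sum_{t\ge1}x^{2t}(19/20)^{(t/2)\log^2x}=o(1).
$$
\end{proof}

We now prove Theorem \ref{thm:2}. By enlarging $B$, we may assume that $K$
exceeds any given constant. Every prime that we use will be of size $K^{O(1)}$,
so each choice below can be made by exhaustive search in time $K^{O(1)}$. We
shall build a set $\cP$ and residues $b_p$ as in Lemma \ref{lem:dict}.

\medskip

\noindent\emph{A supply of primes.} Put $x_r=r^{2+\delta}$, and call a prime $r$
\emph{regular} if $\pi(x_r;r,1)\ge\pi(x_r)/(2r)$. The Bombieri--Vinogradov
theorem gives
$$
\sum_{Q<r\le2Q}\Bigl|\pi(x_r;r,1)-\frac{\pi(x_r)}{r-1}\Bigr|
\ll\frac{Q^{2+\delta}}{\log^4Q},
$$
so $(Q,2Q]$ contains $O(Q/\log^3Q)$ primes that are not regular.

Let $\cV=\{r_0,r_1,\ldots,r_v\}$ be a set of $v+1$ primes in $(K^2,2K^2]$, to be
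specified shortly. Let $\mathcal D$ consist of the members of $\cV$, the primes
that are not regular, and the powers $r^e$ with $e\ge2$. Then
\begin{equation}\label{eq:tail}
\sum_{d\in\mathcal D,\ d>y}\frac1{\phi(d)}\ll\frac1{\log^2y}\qquad(y\ge2),
\end{equation}
uniformly in $K$ and $\cV$. Indeed, $\cV$ contributes at most $2/K$, and it
contributes nothing unless $y<2K^2$.

Let $z$ be a large integer. Call $s$ \emph{clean} if no $d\in\mathcal D$ with
$d>z$ divides $s$. Suppose that $x\ge z$ and $R\le x^{1/2}$. By the
Brun--Titchmarsh inequality and \eqref{eq:tail}, the number of primes
$p=Rs+1\le x$ with $s$ not clean is at most
\begin{equation}\label{eq:unclean}
\sum_{\substack{d\in\mathcal D\\ z<d\le x^{1/4}}}\frac{8x}{\phi(R)\phi(d)\log x}
+\sum_{\substack{d\in\mathcal D\\ d>x^{1/4}}}\frac{x}{Rd}
\le\frac{x}{10\phi(R)\log x},
\end{equation}
provided that $z$ exceeds an absolute constant. Apply \eqref{eq:unclean} and
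Lemma \ref{lem:sieve} with $R=r$ and $x=x_r$, noting that
$x_r^{1-\delta}/r\le r^{1-\delta}$. We find that $z$ can be fixed, as an
absolute constant, so that Lemma \ref{lem:omit} applies to all $p>z$ and the
following holds.

\begin{itemize}
\item[(a)] For every regular prime $r>z$ there are at least
$\lceil20\log r\rceil$ primes $p=rs+1\le r^3$ such that $s$ is clean and has no
prime factor above $r^{1-\delta}$.
\end{itemize}

Next, let $X=K^{20A}$, with $A$ as in Lemma \ref{lem:pattern}. We use a theorem
of Alford, Granville and Pomerance \cite[(0.3) and Theorem 2.1]{AGP}. There is
an absolute constant $D$ such that, for all large $X$, the inequality
$\pi(X;d,1)\ge\pi(X)/(2\phi(d))$ holds for every $d\le X^{1/3}$ not divisible
by any of at most $D$ exceptional integers, each larger than $\log X$.

Take $D+1$ disjoint candidates for $\cV$. An exceptional integer divides
$3\prod_{r\in\cV}r$ for at most one of them. So, for some candidate, the
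inequality holds with $d=3R$ whenever $R$ is a product of at most four distinct
members of $\cV$. Such a product has $R\le K^9$. Using \eqref{eq:unclean} with
$x=X$, and discarding the primes up to $K^{9A}$, we see that one of the
candidates has the following property. We fix such a $\cV$.

\begin{itemize}
\item[(b)] If $R>1$ is a product of at most four distinct members of $\cV$,
there are at least $K^2$ primes $p=Rs+1$ with $R^A<p\le X$, $p\equiv1\pmod3$
and $s$ clean.
\end{itemize}

Finally, apply Lemma \ref{lem:base} with $M=\lcm(1,\ldots,z)$, and adjoin the
prime $3$ with $b_3=1$. This gives a set $\cP_0$, residues $b_p\ne0,-1$, and a
multiple $\Lambda_0$ of $M$ such that
\begin{equation}\label{eq:P0}
\bigcap_{p\in\cP_0}E_p(b_p)=\Lambda_0\Z,\qquad
p-1\mid\Lambda_0\quad(p\in\cP_0).
\end{equation}
These data do not depend on the input and are built into the algorithm. We
assume that $K>\Lambda_0$. In particular, clean numbers are coprime to the
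members of $\cV$.

\medskip

\noindent\emph{Encoding the formula.} Let $p=Rs+1$ with $\gcd(R,s)=1$, and
suppose that $b_p$ has been chosen. We call $s$ the \emph{cofactor} of $p$. We
say that $p$ \emph{accepts} a class $j\pmod R$ if the integers $k$ with
$$
k\equiv j\pmod R,\qquad k\equiv0\pmod s
$$
lie in $E_p(b_p)$, and that it \emph{rejects} the class otherwise. We now select
a set $\cP_1$ of $O(K\log K)$ distinct primes from (b), in four steps.

First, take a prime $p_*=r_0s+1$ and put $b_{p_*}=-1$. By \eqref{eq:basic} it
rejects $0\pmod{r_0}$. We claim that it accepts some class $u\pmod{r_0}$. Let
$\zeta\in\F_{p_*}^\times$ have order $r_0$. Since $s$ is even and $r_0\nmid s$,
$$
\Bigl(\frac{1-\zeta}{1-\zeta^{-1}}\Bigr)^s=(-\zeta)^s\ne1.
$$
After replacing $\zeta$ by $\zeta^{-1}$ if necessary, the element
$x=1-\zeta^{-1}$ has $x^s\ne1$. Then $x^s$ has order $r_0$, so $x^{sj}=\zeta$
for some $j$, and $x^{sj}(x-1)=-1$. This proves the claim. Necessarily
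$u\not\equiv0\pmod{r_0}$.

All other primes will have $b_p\ne0,-1$. The next two steps use the following
observation. Let $R$ be as in (b), and let $J$ and $J'$ be disjoint sets of
nonzero classes modulo $R$ with $|J|\le2$. For a prime $p$ from (b) and each
$j'\in J'$, Lemma \ref{lem:pattern} gives at least $e^{-9}p$ values of $b_p$ for
which $p$ accepts all of $J$ and rejects $j'$. By averaging, some value accepts
all of $J$ and rejects at least $e^{-9}|J'|$ members of $J'$. Repeating this
with new primes and the surviving part of $J'$, we obtain $O(\log K)$ primes
that all accept $J$, while each member of $J'$ is rejected by one of them.

Second, apply the observation with $R=r_0$, with $J=\{u\}$, and with $J'$ the
set of all other nonzero classes.

Third, for each $i=1,\ldots,v$, apply it with $R=r_0r_i$. Here $J$ consists of
the two classes $j$ with $j\equiv u\pmod{r_0}$ and $j+1\equiv0$ or
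$1\pmod{r_i}$, and $J'$ consists of the remaining classes
$j\equiv u\pmod{r_0}$.

Fourth, for each clause let $R$ be the product of $r_0$ and the primes $r_i$
for which the $i$th variable occurs in the clause. At most eight classes
$j\pmod R$ have $j\equiv u\pmod{r_0}$ and $j+1\equiv0$ or $1$ modulo each of
these $r_i$. They are nonzero, and they correspond to the assignments of the
variables in the clause. By Lemma \ref{lem:pattern}, a single new prime can be
made to accept, among these classes, exactly those that satisfy the clause.

This completes the choice of $\cP_1$. We have arranged the following.

\begin{itemize}
\item[(c)] Let $k$ be divisible by the cofactor of every prime in $\cP_1$. Then
$k\in\bigcap_{p\in\cP_1}E_p(b_p)$ if and only if $k\equiv u\pmod{r_0}$ and the
residues of $k+1$ modulo $r_1,\ldots,r_v$ form a satisfying assignment in
$\{0,1\}^v$.
\end{itemize}

\noindent\emph{Forcing divisibility by the cofactors.} We build two sets of
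primes, $\cF$ and $\cP_2$. At the start, $\cF$ consists of the primes that
divide a cofactor from $\cP_1$ but do not divide $\Lambda_0$. When a prime $r$
first enters $\cF$, we put into $\cP_2$ exactly $\lceil20\log r\rceil$ primes
$p=rs+1$ from (a). We then add to $\cF$ the prime factors of their cofactors
that do not divide $\Lambda_0$.

Each member of $\cF$ divides a clean number and does not divide $M$. So it
exceeds $z$, is regular, and is not in $\cV$. Thus (a) always applies. The
process stops, since new members are smaller than the one that produced them. A
prime $p\in\cP_2$ belongs to only one $r$, namely the largest prime factor of
$p-1$. The sets $\cP_0,\cP_1,\cP_2$ are disjoint, because $p-1\mid\Lambda_0$
holds only in $\cP_0$ and $r_0\mid p-1$ holds only in $\cP_1$.

Fix $r\in\cF$, and let $p=rs+1$ be one of its primes. Since $s$ is even, Lemma
\ref{lem:omit} shows that each nonzero class modulo $r$ is rejected for at least
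$p/20$ values $b_p\ne0,\pm1$. By averaging, we can choose these residues one
after another so that each prime rejects at least a twentieth of the nonzero
classes not yet rejected. As $(r-1)(19/20)^{20\log r}<1$, every nonzero class
modulo $r$ is rejected in the end.

Put $\Lambda=\Lambda_0\prod_{r\in\cF}r$. A prime power with exponent at least
$2$ that divides a clean number is at most $z$, and so divides $\Lambda_0$. It
follows that every cofactor from $\cP_1\cup\cP_2$ divides $\Lambda$. We claim
that
\begin{equation}\label{eq:frozen}
\bigcap_{p\in\cP_0\cup\cP_2}E_p(b_p)=\Lambda\Z.
\end{equation}
Every prime here has $p-1\mid\Lambda$ and $b_p\ne-1$, so the left side contains
the right. Conversely, let $k$ lie in the left side. Then $\Lambda_0\mid k$ by
\eqref{eq:P0}. Let $r\in\cF$, and assume that all smaller members of $\cF$
divide $k$. Then $k$ is divisible by the cofactor of each prime of $\cP_2$
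belonging to $r$. All of these primes therefore accept $k\pmod r$, and so
$r\mid k$. Induction gives \eqref{eq:frozen}.

\medskip

\noindent\emph{Conclusion.} Let $\cP=\cP_0\cup\cP_1\cup\cP_2$, and define $a$
and $m$ as in Lemma \ref{lem:dict}. If $a\equiv p-1\pmod m$ with $p\in\cP$, then
$b_p=-1$, so $p=p_*$. This is impossible, since $a\equiv1\pmod3$ and
$3\mid p_*-1$. So Lemma \ref{lem:dict} applies. Together with (c) and
\eqref{eq:frozen}, it gives parts (ii) and (iii) of the theorem, with
$$
W=\Lambda r_0,\qquad w\equiv1\pmod\Lambda,\qquad w\equiv u+1\pmod{r_0}.
$$

For part (i), note that $\cF$ starts with $O(K\log^2K)$ members, none above
$X=K^{20A}$. Each member $r$ produces $O(\log^2K)$ new ones, none above
$r^{1-\delta}$. Let $g$ be a constant with $20A(1-\delta)^g\le1$. The members
produced in fewer than $g$ generations number at most $K(\log K)^{O(1)}$. All
the others are at most $K$, so there are at most $K$ of them. Hence
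$|\cP|\le K(\log K)^{O(1)}$, and every prime in $\cP$ is at most $X^3$. This
proves (i) and the bound on the running time, and Theorem \ref{thm:2} follows.
\qed

\medskip

To deduce Theorem \ref{thm:1} we need short certificates. The next lemma is
essentially contained in \cite{DP} and \cite{FKP}.

\begin{lem}\label{lem:reduce}
Let $m\ge2$. If the class $a\pmod m$ contains a multiple of $4$, then $N(a,m)$
exists and is at most $m^{O(1)}$. Otherwise, the class contains a totient if and
only if \eqref{eq:FKP} has a solution with $\ell\ge1$ in which either
$\gcd(x,m)=1$ or $x$ is a prime dividing $m$. One may take $\ell\le\lambda(m)$
in the first case, and $\ell\le e+\lambda(m)$ in the second, where
$x^e\,\|\,m$.
\end{lem}

\begin{proof}
For the first assertion, pass to a subclass modulo $12m$, so that we may assume
$4\mid a$ and $12\mid m$. Choose $\ell\in\{1,2\}$ with
$2^{\ell-1}\not\equiv-a\pmod3$. Take a prime $q_1\equiv11\pmod{12}$ such that
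$q_1\not\equiv0,1$ and $q_1^{\ell-1}(q_1-1)\not\equiv-a$ modulo each prime
$p\ge5$ dividing $m$. This excludes at most four classes modulo $p$. Put
$g=\phi(q_1^\ell)$. Then $g/2$ is invertible modulo $m$, and so is
$y=1+(a/2)(g/2)^{-1}$. If $q_2$ is a prime with $q_2\equiv y\pmod m$ and
$q_2\equiv1\pmod{q_1}$, then $\phi(q_1^\ell q_2)\equiv a\pmod m$. By Linnik's
theorem, both primes may be taken to be at most $m^{O(1)}$.

Every totient not divisible by $4$ is $\phi(q^\ell)$ for some prime $q$ and some
$\ell\ge1$. With Dirichlet's theorem, this gives the second assertion. Finally,
if $\ell$ exceeds the stated bound, then replacing it by $\ell-\lambda(m)$ does
not change $x^{\ell-1}$ modulo $m$.
\end{proof}

By Lemma \ref{lem:reduce}, a class that contains a totient but no multiple of
$4$ has a certificate $(x,\ell)$ with $O(\log m)$ digits. It is checked by a gcd
computation or a primality test, and one modular exponentiation. So the problem
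in Theorem \ref{thm:1} is in NP.

Given a formula, apply Theorem \ref{thm:2} with $K$ the largest of $3$, the
number of variables and the number of clauses. The resulting class contains a
totient if and only if the formula is satisfiable. This is a reduction from
3-SAT. The construction uses at least one prime for each variable and each
clause, so $\log m\ge K$, and the prime factors of $m$ are at most $(\log m)^B$.
This proves NP-completeness and part (i).

By the sparsification lemma of Impagliazzo, Paturi and Zane \cite{IPZ}, the
Exponential Time Hypothesis implies that the satisfiability of such formulas
cannot be decided in time $e^{o(K)}$. Since $\log m\le K(\log K)^B$, we have
$$
m^{1/(\log\log m)^{B+1}}=\exp(O(K/\log K)).
$$
Taking $C=B+1$ completes the proof of Theorem \ref{thm:1}. \qed

\section{Proof of Theorem \ref{thm:3}}

The upper bound follows from Lemma \ref{lem:reduce}. It is immediate for a class
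containing a multiple of $4$. If \eqref{eq:FKP} holds with $\gcd(x,m)=1$ and
$\ell\le\lambda(m)$, then Linnik's theorem gives a prime $q\equiv x\pmod m$ with
$q\le m^{O(1)}$, and we take $n=q^\ell$. If $x$ is a prime with $x^e\,\|\,m$, we
take $n=x^\ell\le x^{e+\lambda(m)}\le m^{1+\lambda(m)}$.

For the lower bound, let $x\to\infty$, take $\cP$ from Lemma \ref{lem:base} with
$M=1$, and put $m=12\prod_{p\in\cP}p$. Then $\lambda(m)=\Lambda_0$. Choose
$a\pmod m$ uniformly among the classes with $a\equiv2\pmod{12}$. Since
$\cP\subset(x/\log x,x]$, we have $\sum_{p\in\cP}1/p=o(1)$. So, with probability
$1-o(1)$, we have $a\not\equiv0,\pm1\pmod p$ for all $p\in\cP$. Also
$E_3(-a)=2\Z$. Lemma \ref{lem:base}, with $b_p=-a$, now shows that with
probability $1-o(1)$
$$
\bigcap_{p\in\cP\cup\{3\}}E_p(-a)=\lambda(m)\Z.
$$
Inverting the variable in the definition of $E_p$ shows that
$\ell-1\in E_p(a)$ if and only if $-\ell\in E_p(-a)$. Thus $\ell-1$ lies in all
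of the sets $E_p(a)$ exactly when $\lambda(m)\mid\ell$.

Discard the classes $a\equiv q-1\pmod m$ with $q\mid m$, and the classes
$a\equiv1-q^{-1}\pmod m$ with $q\le m$ and $q\nmid m$. There are at most
$\pi(m)=o(m)$ of these. By Lemma \ref{lem:dict}, each remaining class contains
infinitely many totients, and every solution of $\phi(n)\equiv a\pmod m$ is
$q^\ell$ or $2q^\ell$ with $q\nmid m$ and $\lambda(m)\mid\ell$. For such a
solution,
$$
a\equiv q^\ell-q^{\ell-1}\equiv1-q^{-1}\pmod m,
$$
which forces $q>m$. Hence $N(a,m)>m^{\lambda(m)}$. \qed

\end{document}
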